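\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sH}{\mathscr{H}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\GO}{GO}
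\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sep}{sep}

\begin{document}

\title[Combining Fuchsian lattices with Blaschke products]{Combining Fuchsian lattices with Blaschke products: a classification of algebraic matings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Fuchsian lattices can be mated with a Blaschke product by an algebraic correspondence. They are the lattices uniformizing a punctured sphere with either at most two orbifold points, or three orbifold points of orders $2,2,n$. The obstruction for all other lattices comes from the solvable Baumslag--Solitar groups. We also show that, when algebraicity is not required, every cocompact lattice can be mated with all polynomials of a suitable degree with connected Julia set. This settles the two cases left open by Luo, Mj and Mukherjee, so that every Fuchsian lattice is mateable with polynomials.
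\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_sec}

Fatou proposed in \cite{Fat29} that Kleinian groups and iterated rational maps be studied as two instances of the dynamics of algebraic correspondences. The analogy between the two subjects later grew into Sullivan's dictionary \cite{Sul85}. The first correspondences that contain a group and a polynomial in one dynamical plane were found by Bullett and Penrose \cite{BP94}, with the modular group as the group. See \cite{BLLM} for Hecke groups and \cite{LM25} for a survey.

Mj and Mukherjee \cite{MM1,MM2} introduced a general method for producing such \emph{matings}. One encodes the group by a piecewise analytic circle covering, welds this covering to a polynomial or a Blaschke product, and then tries to prove that the resulting \emph{conformal mating} is an algebraic function. The method succeeds for punctured spheres with few orbifold points, at most one of which has order greater than two \cite{MM2,LLM24,MV25}. Luo, Mj and Mukherjee \cite{LMM26a} extended it to the $(p,q,\infty)$-triangle groups, which they mated with pairs of Blaschke products. Independently, Bullett, Lomonaco and Ratis Laude \cite{BLR26} mated these groups with pairs of parabolic rational maps.

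In a subsequent paper \cite{LMM26b}, Luo, Mj and Mukherjee constructed conformal matings for all Fuchsian lattices except the cocompact ones of type $(0,3)$ and $(1,1)$. These are the spheres with three orbifold points and the tori with one. They also proved that conformal matings of cocompact lattices, and of lattices of positive genus, are never algebraic. Two questions remain. Which punctured orbifolds of genus zero have algebraic matings? Can the two excluded types be mated at all? We answer the first question for Blaschke products, and the second for all polynomials of a suitable degree with connected Julia set.

Section~\ref{def_sec} contains the definitions and the results on David homeomorphisms that we use. In Section~\ref{obstruction_sec} we derive an obstruction to algebraicity. As in \cite{LMM26b}, the starting point is that an algebraic function has finitely many branches. We deduce from this that a Baumslag--Solitar group surjects onto the quotient of the lattice by its parabolic elements, and that this quotient is finite and metacyclic. In Section~\ref{construction_sec} we show that there is no other obstruction. The construction there extends the commensurable matings of \cite{LMM26a} to any number of punctures, and uses the welding technique of \cite{LLM24}. Section~\ref{cocompact_sec} gives a new construction of circle coverings for cocompact lattices. Unlike the pinching construction of \cite{LMM26b}, it needs no simple closed curve on the orbifold.

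Let $\cA$ be the class of finite area hyperbolic orbifolds of genus zero, with at least one puncture, that have
\begin{itemize}
\item at most two orbifold points, or
\item exactly three orbifold points, of orders $2,2,n$ for some $n\geq 2$.
\end{itemize}
Matings and the deleted covering correspondences $\Cov_0$ are defined in Section~\ref{corr_def_subsec}.

\begin{mainthm}
Let $\Gamma$ be a Fuchsian lattice and $\Sigma=\D/\Gamma$. Some algebraic correspondence on a compact Riemann surface is a mating of $\Gamma$ with a Blaschke product if and only if $\Sigma\in\cA$.

For $\Sigma\in\cA$, the surface can be taken to be the Riemann sphere and the Blaschke products can be prescribed, as follows.
\begin{enumerate}[\upshape(1),leftmargin=8mm]
\item Suppose that $\Sigma$ has $k\geq1$ punctures and two orbifold points of orders $p,q\geq3$. Let $\beta_1,\beta_2$ be Blaschke products of degrees $kq-1$, $kp-1$ that fix $0$ and $1$. Then there are rational maps $P,Q$ of degrees $kp,kq$ such that $\Cov_0^P\circ\Cov_0^Q$ is a mating of $\Gamma$ with $\beta_2\circ\beta_1$, and its inverse is a mating of $\Gamma$ with $\beta_1\circ\beta_2$.
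\item For every other $\Sigma\in\cA$ there is $d\geq2$ with the following property. For each Blaschke product $\beta_1$ of degree $d$ that fixes $0$ and $1$, there are a rational map $R$ of degree $d+1$ and a M\"obius involution $\eta$ such that $\Cov_0^R\circ\eta$ is a mating of $\Gamma$ with $\beta_1$.
\end{enumerate}
\end{mainthm}

The case $k=1$ of (1) is the main theorem of \cite{LMM26a}. Part (2) is essentially contained in \cite{MM2,MV25}; we include it because the same proof covers it. The new assertions are (1) for $k\geq2$, and the non-existence for all punctured genus zero orbifolds outside $\cA$, such as those of signature $(2,3,3,\infty)$ or $(2,2,2,2,\infty)$. The obstruction also applies to conformal matings with hyperbolic polynomials, under a condition on cut points (Corollary~\ref{conf_obstruction_cor}).

\begin{theorem}\label{cocompact_thm}
Every cocompact Fuchsian lattice $\Gamma$ is weakly orbit equivalent to a piecewise M\"obius Markov covering $A$ of the circle that is quasisymmetrically conjugate to $z^d$ for some $d\geq2$. The map $A$ has a conformal mating with every polynomial of degree $d$ with connected Julia set.
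\end{theorem}

Together with \cite[Theorem~A]{LMM26b}, which covers the non-cocompact lattices, this shows that every Fuchsian lattice can be conformally mated with polynomials.

\section{Circle coverings, conformal matings, and correspondences}\label{def_sec}

Throughout, $\Gamma\subset\mathrm{Aut}(\D)$ is a lattice and $\Sigma=\D/\Gamma$. We write $\GO_A(x)$ for the grand orbit of $x$ under a map $A$.

\subsection{Coverings modeled on a lattice}

The following notion includes the piecewise M\"obius coverings of \cite{MM1,LMM26b} and the factor Bowen--Series maps of \cite{MM2}.

\begin{defn}
Let $C\subset\Gamma$ be a finite cyclic group, and let $\theta:\overline\D\to\overline\D$ be the quotient map by $C$. A \emph{$\Gamma$-covering} is an orientation-preserving map $A:\bS\to\bS$, topologically conjugate to $z^d$ for some $d\geq2$, together with a finite partition of $\bS$ into arcs on each of which $A=\theta\circ g\circ\theta^{-1}$ for some $g\in\Gamma$ and some branch of $\theta^{-1}$. The endpoints of the arcs are the \emph{break-points}. If $C$ is trivial, $A$ is \emph{piecewise M\"obius}. We call $A$ \emph{weakly orbit equivalent} to $\Gamma$ if $\GO_A(\theta(x))=\theta(\Gamma x)$ for almost every $x\in\bS$.
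\end{defn}

We take the arcs short enough that $\theta$ is injective on the hyperbolic half-planes over their lifts. The same formulas then extend $A$ to the union $\cD_A\subset\D$ of the $\theta$-images of these half-planes.

\subsection{Conformal matings}

\begin{defn}
Let $f$ be a polynomial of degree $d$ with connected filled Julia set $K(f)$. A \emph{conformal mating} of $A$ and $f$ consists of a full continuum $K$, a conformal isomorphism $\phi:\D\to\widehat\C-K$, and a continuous map $F:K\cup\phi(\cD_A)\to\widehat\C$, holomorphic in the interior of its domain, such that:
\begin{enumerate}[leftmargin=8mm]
\item $F\circ\phi=\phi\circ A$ on $\cD_A$;
\item $F\vert_K$ is conjugate to $f\vert_{K(f)}$ by a homeomorphism that is conformal in the interior;
\item each break-point $x$ has a \emph{landing point} $\lim_{r\to1}\phi(rx)$, and all other points of $K$ are interior to the domain of $F$.
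\end{enumerate}
\end{defn}

We need the following case of the extension theorem of Lyubich, Merenkov, Mukherjee and Ntalampekos. It is Theorem~4.9 in the arXiv version of \cite{LMMN}, and is quoted as Theorem~4.10 in \cite{LMM26a}.

\begin{theorem}[\cite{LMMN}]\label{extension_thm}
Let $A$ be an orientation-preserving circle covering, topologically conjugate to $z^d$, with a Markov partition into closed arcs $I_i$. Assume the following.
\begin{enumerate}[\upshape(1),leftmargin=8mm]
\item Each $A\vert_{I_i}$ extends analytically past the endpoints of $I_i$, and extends conformally to a neighborhood $U_i\subset\C$ of the open arc. Moreover, $A(U_i)\supset U_l$ whenever $A(I_i)\supset I_l$.
\item At each periodic endpoint, the two one-sided germs of the return map are either both repelling with the same multiplier, or both parabolic with the same multiplicity.
\end{enumerate}
Then every orientation-preserving conjugacy from $z^d$ to $A$ extends to a David homeomorphism of $\D$. If the parabolic case does not occur, it extends to a quasiconformal homeomorphism.
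\end{theorem}

We also use these facts from \cite[\S2]{LMMN}. A David coefficient on $\widehat\C$ is the Beltrami coefficient of a David homeomorphism of $\widehat\C$. Two David embeddings with the same coefficient differ by a conformal map. Precomposition with a quasiconformal homeomorphism of $\widehat\C$ preserves the David property. Finally, the image of $\bS$ under a David homeomorphism of $\widehat\C$ is locally conformally removable.

\subsection{Algebraic matings}\label{corr_def_subsec}

An \emph{algebraic correspondence} on a compact Riemann surface $X$ is an algebraic curve in $X\times X$ whose two projections have finite fibers. Such correspondences can be inverted and composed as relations. For a non-constant holomorphic map $R$ on $X$, the correspondence $\Cov_0^R$ is the closure of $\{(z,w):R(z)=R(w),\ z\neq w\}$. A conformal mating is \emph{algebraic} if its graph lies in an algebraic correspondence.

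A Blaschke product that is to be mated is always assumed to be topologically conjugate to $z^d$ on $\bS$, with $d\geq2$. This holds whenever it has degree at least two and fixes $0$.

\begin{defn}\label{mating_def}
An algebraic correspondence $\fC$ on $X$ is a \emph{mating} of $\Gamma$ with a Blaschke product $B$ if there is a completely invariant partition $X=\cT\sqcup\cK$ with the following properties.
\begin{enumerate}[(M1),leftmargin=11mm]
\item\label{M1} The set $\cT$ is a finite disjoint union of open conformal disks. Over $\cT$, the correspondence $\fC$ is a union of graphs of isomorphisms between these disks. Any two of the disks are related by a composition of such isomorphisms and their inverses, and the compositions preserving one disk form a group conformally conjugate to $\Gamma$.
\item\label{M2} The set $\cK$ is a finite union of closed Jordan disks, any two of which meet in a finite set. On one of them, $\cK_1$, a branch of $\fC$ is conformally conjugate to $B\vert_{\overline\D}$. Two points of $\cK_1$ in the same grand orbit of $\fC$ lie in the same grand orbit of this branch.
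\end{enumerate}
\end{defn}

The last sentence says that $\fC$ has no dynamics on $\cK_1$ beyond that of $B$. It plays the role of the orbit equivalence hypothesis of \cite{MM1,LMM26b}.

\section{When can a mating be algebraic?}\label{obstruction_sec}

Fix $d\geq2$ and consider the Baumslag--Solitar group
$$
H:=\{t\mapsto d^nt+a:\ n\in\Z,\ a\in\Z[1/d]\},
$$
which is generated by $t\mapsto t+1$ and $t\mapsto dt$. If a circle map $B$ is conjugate to $z^d$, there is a covering $\sigma:\R\to\bS$ of period $1$ with $\sigma(dt)=B(\sigma(t))$. The points $\sigma(s),\sigma(t)$ lie in one grand orbit of $B$ exactly when $s\in Ht$.

We will use the following form of \emph{boundary uniqueness}. Suppose that a map from a half-disk to $X\times X$ is holomorphic inside and continuous up to the diameter. If it sends a subinterval of the diameter into an algebraic curve, then its whole image lies in that curve.

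\subsection{Algebraic seams}

The obstruction only involves one arc along which the two dynamical systems meet.

\begin{defn}
Let $X$ be a compact Riemann surface. Let $\chi:\R/\Z\to X$ and $\Phi:\overline\D\to X$ be continuous and finite-to-one, with $\Phi$ holomorphic in $\D$. Let $I\subset\R$ be an open interval of length less than $1$, and let $\psi:I\to\bS$ be an embedding with $\chi=\Phi\circ\psi$ on $I$. These data form an \emph{algebraic seam} for $\Gamma$ if the following hold.
\begin{enumerate}[(S1),leftmargin=11mm]
\item\label{S1} For $s,t\in I$, the relation $s\in Ht$ implies $\psi(s)\in\Gamma\psi(t)$. The converse holds when $\psi(t)$ lies outside a fixed null set.
\item\label{S2} The points $(\chi(t),\chi(dt))$, $t\in\R$, lie in an algebraic correspondence.
\item\label{S3} If $h\in H$ and an algebraic correspondence contains $(\chi(t),\chi(ht))$ for all $t$ in some interval, then it contains these points for all $t\in\R$.
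\end{enumerate}
\end{defn}

\begin{lem}\label{seam_lem}
The lattice $\Gamma$ has an algebraic seam in each of the following situations.
\begin{enumerate}[\upshape(1),leftmargin=8mm]
\item Some algebraic correspondence is a mating of $\Gamma$ with a Blaschke product.
\item A $\Gamma$-covering that is weakly orbit equivalent to $\Gamma$ has an algebraic conformal mating with a hyperbolic polynomial, and no break-point lands at a cut point of $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\chi_0:\overline\D\to\cK_1$ conjugate $B$ to the branch in \ref{M2}, and put $\chi:=\chi_0\circ\sigma$. Then \ref{S2} is clear. Locally, $\sigma\circ h\circ\sigma^{-1}$ is a branch of some $B^{-m}\circ B^n$. It is therefore analytic across $\bS$ and preserves the inner side, and \ref{S3} follows from boundary uniqueness.

Choose $I$ so that $\chi(\overline I)$ misses the other disks of $\cK$. The outer side of $\chi(I)$ lies in a single component $\cT_0$ of $\cT$. Let $\Phi:\D\to\cT_0$ be the conjugacy given by \ref{M1}. Since $\partial\cT_0$ lies in a finite graph, $\Phi$ extends to a continuous finite-to-one map of $\overline\D$. Also, $\Phi^{-1}$ extends continuously and injectively to $\chi(I)$. Put $\psi:=\Phi^{-1}\circ\chi$ on $I$.

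Suppose that $\psi(s)=g\psi(t)$ with $g\in\Gamma$. The points $(\Phi(z),\Phi(gz))$, $z\in\D$, lie in a fixed composition of copies of $\fC^{\pm1}$. By continuity, so does $(\chi(t),\chi(s))$, and hence $s\in Ht$ by \ref{M2}.

Conversely, suppose that $s\in Ht$. Then $(\chi(t),\chi(s))$ lies in some $\fC^{-m}\circ\fC^n$. It is a limit of points of this curve with first coordinate in $\cT$. Both coordinates of these points eventually lie in $\cT_0$, where they are related by one of finitely many elements of $\Gamma$. Passing to the limit gives $\psi(s)\in\Gamma\psi(t)$.

(2) Since the polynomial is hyperbolic, $\phi$ extends to a continuous finite-to-one map of $\overline\D$, and $F\vert_K$ is a local homeomorphism at each point of $\partial K$. Let $\sigma$ semiconjugate $t\mapsto dt$ to $A$ as above. Put $\chi:=\phi\circ\sigma$ and $\Phi:=\phi\circ\theta$, and let $\psi$ be a lift of $\sigma$ under $\theta$ on a short interval $I$. Then \ref{S1} and \ref{S2} follow from the hypotheses.

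For \ref{S3}, fix $h\in H$ and $t_0\in\R$, and let $z=\chi(t_0)$. There is a branch $\beta$ of some $F^{-m}\circ F^n$, defined on a connected open neighborhood $N$ of $z$ in $K$, with $\beta(\chi(t))=\chi(ht)$ for $t$ near $t_0$. If $N$ is small, $\beta$ extends holomorphically near each point of $N-\{z\}$. It also extends near $z$, unless $z$ or $\beta(z)$ is mapped to the landing point of a break-point by an iterate of $F$.

The continuum $K$ is locally connected and simply connected. By Mayer--Vietoris, a point of $K$ is a cut point if and only if it disconnects its connected open neighborhoods. So in the exceptional case $z$ is not a cut point, and $N-\{z\}$ is connected. In both cases, the identity theorem shows that an algebraic relation between $\chi(t)$ and $\chi(ht)$ on one side of $t_0$ persists on the other side.
\end{proof}

\subsection{The obstruction}

\begin{theorem}\label{obstruction_thm}
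If $\Gamma$ has an algebraic seam, then $\Sigma\in\cA$.
\end{theorem}

\begin{proof}
We identify $I$ with $\psi(I)$. Each element $\gamma$ of $H$ or $\Gamma$ then defines a partial, locally increasing map of $I$, whose graph $\gr(\gamma)$ is closed in $I\times I$. Let $H_I$ and $\Gamma_I$ be the sets of elements with non-empty graph.

For an algebraic correspondence $W$, put
\begin{align*}
H_W&:=\{h\in H_I:\ (\chi(t),\chi(ht))\in W\text{ for all }t\in\R\},\\
\Gamma_W&:=\{g\in\Gamma_I:\ (\Phi(z),\Phi(gz))\in W\text{ for all }z\in\overline\D\}.
\end{align*}
By \ref{S3} and boundary uniqueness, if $\gr(h)$ and $\gr(g)$ share an arc, then $h\in H_W$ if and only if $g\in\Gamma_W$. By \ref{S2}, every $h\in H_I$ lies in some $H_W$, since we can compose and invert correspondences.
\smallskip

\noindent\textbf{Step 1: $H_W$ and $\Gamma_W$ are finite.}
Choose $z\in\D$ with trivial stabilizer. The points $gz$, $g\in\Gamma_W$, are distinct and lie in finitely many fibers of $\Phi$. So $\Gamma_W$ is finite.

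The full graph of $h\in H$ projects to a closed line of rational slope in $(\R/\Z)^2$. There are countably many such lines, and any two meet in a finite set. Choose $t$ so that no two of them meet above $t$. Only finitely many $s\in\R/\Z$ satisfy $(\chi(t),\chi(s))\in W$, so $H_W$ gives finitely many lines. Each line meets $I\times I$ in finitely many segments, and each segment determines $h$.
\smallskip

\noindent\textbf{Step 2: the two families of graphs coincide.} We claim that
\begin{equation}\label{graphs_eqn}
\bigcup_{h\in H_W}\gr(h)=\bigcup_{g\in\Gamma_W}\gr(g).
\end{equation}
Let $h\in H_W$. By \ref{S1}, countably many closed sets $\gr(g)$ cover $\gr(h)$. By Baire's theorem, the arcs that $\gr(h)$ shares with one of them are dense in $\gr(h)$. The corresponding elements $g$ lie in the finite set $\Gamma_W$, which gives the inclusion $\subset$. Two distinct M\"obius maps agree at two points at most. Hence the interval $I\cap h^{-1}I$ splits into finitely many subintervals, on each of which $h$ equals an element of $\Gamma$. We call these elements the \emph{pieces} of $h$.

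Now let $g\in\Gamma_I$, and let $I'$ be any interval in its domain. By \ref{S1}, some $h\in H_I$ agrees with $g$ at uncountably many points of $I'$. Then $g$ is a piece of $h$ on a subinterval of $I'$. If $g\in\Gamma_W$, every such $h$ lies in the finite set $H_W$, which gives the inclusion $\supset$. We have also shown that each $g\in\Gamma_I$ is a piece of some $h\in H_I$, and so lies in some $\Gamma_W$.
\smallskip

\noindent\textbf{Step 3: adjacent pieces differ by a parabolic element.}
Let $g_-\neq g_+$ be the pieces of $h\in H_W$ on the two sides of a point $x$. Then $g_+^{-1}g_-$ fixes $x$. Suppose that it is hyperbolic. Then the stabilizer of $x$ in $\Gamma$ is a cyclic hyperbolic group.

By \eqref{graphs_eqn}, the sets $H_W$ and $\Gamma_W$ have the same number $r$ of elements sending $x$ to $h(x)$. Label them so that $h_1<\dots<h_r$ and $g_1<\dots<g_r$ just to the right of $x$. Then $h_i=g_i$ there. Any two of the $h_i$ cross at $x$, because their slopes differ. Any two of the $g_i$ cross at $x$, because they differ by a hyperbolic element fixing $x$. So both orders are reversed just to the left of $x$, and \eqref{graphs_eqn} gives $h_i=g_i$ there too. Since $h$ is one of the $h_i$, we get $g_-=g_+$, a contradiction.
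\smallskip

\noindent\textbf{Step 4: a surjection from $H$.}
Let $N\subset\Gamma$ be the normal subgroup generated by the parabolic elements. By Step~3, all pieces of $h\in H_I$ have the same image $\rho(h)\in\Gamma/N$. Composing pieces on a small interval shows that
$$
\rho(h_1h_2)=\rho(h_1)\rho(h_2)\quad\text{whenever}\quad I\cap h_1I\cap h_1h_2I\neq\emptyset .
$$
The $H$-translates of the connected open set $I$ cover the simply connected space $\R$. By Macbeath's theorem \cite{Mac64}, \cite[Theorem~I.8.10]{BH99}, the group $H$ is presented by the generators $H_I$ and exactly these product relations. Thus $\rho$ extends to a homomorphism $H\to\Gamma/N$.

The $\Gamma$-translates of $\psi(I)$ cover the connected space $\bS$, so $\Gamma_I$ generates $\Gamma$. By Step~2, $\rho$ is surjective.
\smallskip

\noindent\textbf{Step 5: $\Gamma/N$ is finite and metacyclic.}
Since $H$ is solvable and $\Gamma$ is not, $N$ is non-trivial. So $\Sigma$ has a puncture, and some $x\in I$ is fixed by a parabolic element $v$. By Step~2, $v$ agrees with some $h_0\in H_I$ just to the right of $x$. Then $\rho(h_0)=1$. As $h_0$ is non-trivial and fixes $x$, its slope is $d^n$ with $n\neq0$. After inverting $h_0$, we may assume that $n>0$.

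The commutator of $h_0$ with translation by $a$ is translation by $(d^n-1)a$. Hence the translations map onto a normal subgroup of $\Gamma/N$ that is a quotient of
$$
\Z[1/d]\big/(d^n-1)\Z[1/d]\ \cong\ \Z/(d^n-1)\Z .
$$
The quotient of $\Gamma/N$ by this cyclic subgroup is a quotient of $\Z/n\Z$.

Finally, $\Gamma/N$ is the fundamental group of the closed orbifold obtained by filling in the punctures of $\Sigma$. Since it is finite, this orbifold is a sphere, with at most two orbifold points or with three of orders $(2,2,\nu)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The last three give the groups $A_4$, $S_4$, $A_5$. None of these is cyclic or has a non-trivial cyclic normal subgroup. Therefore $\Sigma\in\cA$.
\end{proof}

\begin{cor}\label{conf_obstruction_cor}
Let $\Sigma\notin\cA$, and let $F$ be a conformal mating of a hyperbolic polynomial with a $\Gamma$-covering that is weakly orbit equivalent to $\Gamma$. If no break-point lands at a cut point of $K$, then $F$ is not algebraic. In particular, $F$ is not algebraic if the polynomial lies in the principal hyperbolic component.
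\end{cor}

\section{Correspondences realizing matings of orbifolds in $\cA$ with Blaschke products}\label{construction_sec}

In this section $\Sigma\in\cA$ has $k$ punctures.

\subsection{Circle coverings associated with the orbifold}

\subsubsection{Cutting into polygons}
We distinguish two cases, which correspond to the two parts of the Main Theorem.
\smallskip

\noindent\emph{Two polygons.} Suppose that $\Sigma$ has two orbifold points of orders $p,q\geq3$. Draw a simple closed curve through all the punctures that separates these two points. It cuts $\Sigma$ into two ideal polygons with $m:=k$ sides each, containing orbifold points of orders $n_1:=p$ and $n_2:=q$. Put $V:=\{1,2\}$, $1':=2$ and $2':=1$.
\smallskip

\noindent\emph{One polygon.} Otherwise, mark an orbifold point of the largest order $n_1$, and put $n_1:=1$ if there is none. There remain $\ell\leq2$ orbifold points, all of order two. Draw a simple arc through all the punctures, avoiding the marked point, of which $\ell$ endpoints are these order two points and the other endpoints are punctures. It cuts $\Sigma$ into one ideal polygon with $m:=2(k-1)+\ell$ sides, where a segment ending at an order two point counts as one folded side. The Euler characteristic of $\Sigma$ is $1/n_1-m/2$, so $mn_1\geq3$. Put $V:=\{1\}$ and $1':=1$.
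\smallskip

In both cases, \emph{at most two corners of polygons meet at each puncture}. Since $mn_j\geq3$, the cuts can be straightened to disjoint geodesics. Their lifts divide $\D$ into ideal polygons, which we call \emph{tiles}. For $j\in V$, choose a tile $\Pi_j$ over the $j$-th polygon. It has $mn_j$ sides, and its stabilizer $C_j$ is cyclic of order $n_j$. Let $\theta_j:\overline\D\to\overline\D$ be the quotient map by $C_j$, normalized to send the fixed point of $C_j$ (an interior point of $\Pi_j$ if $n_j=1$) to $0$. Let $\Delta_j$ be the closure of $\theta_j(\Pi_j)$ in $\overline\D$. It is a closed Jordan disk with $m$ vertices on $\bS$.

\subsubsection{The maps $\tau_j$ and $A_j$}
For a side $e$ of $\Pi_j$, let $\sH_e\subset\overline\D$ be the closed half-plane beyond $e$. Choose $g_e\in\Gamma$ sending the tile adjacent to $\Pi_j$ along $e$ to $\Pi_{j'}$. It is unique up to postcomposition with $C_{j'}$. Put $\bar e:=g_e(e)$. Then $g_{\bar e}g_e\in C_j$, and $g_e$ maps $\sH_e$ onto the closure of $\overline\D-\sH_{\bar e}$. Define
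$$
\tau_j:\overline\D-\Int\Delta_j\to\overline\D,\qquad \tau_j\circ\theta_j=\theta_{j'}\circ g_e\ \text{ on }\sH_e .
$$
With two polygons, put $A_j:=\tau_{j'}\circ\tau_j$. With one polygon, put $A_1:=\tau_1$.

\begin{lem}\label{tau_lem}
The map $\tau_j$ is continuous and has the following properties.
\begin{enumerate}[\upshape(1),leftmargin=8mm]
\item It maps $\partial\Delta_j$ onto $\partial\Delta_{j'}$ by an orientation-reversing homeomorphism with inverse $\tau_{j'}$.
\item It restricts to a covering of $\bS$ of degree $d_j:=mn_{j'}-1$.
\item The covering $A_j$ satisfies the hypotheses of Theorem~\ref{extension_thm}.
\end{enumerate}
\end{lem}

\begin{proof}
The vertices of the polygons $\Delta_j$ correspond to the corners at the punctures. The two formulas for $\tau_j$ at a vertex send the corresponding corner to its two neighbors at the same puncture. There are at most two corners there, so these neighbors coincide. This proves continuity, and (1) is then a restatement of the side pairing.

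The vertices of $\Delta_j$ divide $\bS$ into $m$ arcs. Each of them is wrapped over $mn_{j'}-1$ consecutive arcs between vertices of $\Delta_{j'}$. This gives (2).

For (3), use the Markov partition by the $A_j$-preimages of the vertices of $\Delta_j$. The arcs of its successive pullbacks are $\theta_j$-images of arcs cut off by sides of tiles farther and farther from $\Pi_j$. The tiling is locally finite, so their diameters tend to zero. Hence $A_j$ is conjugate to a power map.

For the sets $U_i$, take the $\theta_j$-images of the open round disks orthogonal to $\bS$ over the lifted arcs. The map $\theta_j$ is injective on the round disk over any side of $\Pi_j$, because the $C_j$-translates of this disk are disjoint. The required conformality and inclusions follow, since elements of $\Gamma$ map such disks to such disks.

The periodic endpoints of the partition are the vertices of $\Delta_j$. On each side of a vertex, the return map is conjugate by $\theta_j$ to a non-trivial element of $\Gamma$ fixing a cusp. So both one-sided germs are parabolic, and have contact of order exactly two with the identity.
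\end{proof}

\subsection{Commensurable conformal matings}

For $j\in V$, let $\beta_j$ be a Blaschke product of degree $d_j$ fixing $0$ and $1$. Put $B_j:=\beta_{j'}\circ\beta_j$ with two polygons, and $B_1:=\beta_1$ with one. We place these maps in the exterior disk by writing $\beta^*(z):=1/\beta(1/z)$.

\begin{lem}\label{conj_lem}
There are circle homeomorphisms $\psi_j$, extending to David homeomorphisms of $\D$, such that $\psi_{j'}\circ\beta_j^*=\tau_j\circ\psi_j$ on $\bS$.
\end{lem}

\begin{proof}
With one polygon, let $\psi_1$ be any orientation-preserving conjugacy from $B_1^*$ to $A_1$. With two polygons, choose a vertex $v_1$ of $\Delta_1$ and put $v_2:=\tau_1(v_1)$. Then $A_j$ fixes $v_j$. Let $\psi_j$ be the orientation-preserving conjugacy from $B_j^*$ to $A_j$ with $\psi_j(1)=v_j$.

Both $\psi_{j'}\circ\beta_j^*$ and $\tau_j\circ\psi_j$ have degree $d_j$, send $1$ to $v_{j'}$, and semiconjugate $B_j^*$ to $A_{j'}$. In coordinates in which $B_j^*$ and $A_{j'}$ are $t\mapsto dt$ and the marked points are $0$, their lifts fixing $0$ differ by a bounded function $\varepsilon$ with $\varepsilon(dt)=d\varepsilon(t)$. Hence $\varepsilon=0$.

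The expanding map $B_j^*$ is quasisymmetrically conjugate to a power map on $\bS$. The David extension therefore exists by Lemma~\ref{tau_lem} and Theorem~\ref{extension_thm}.
\end{proof}

Let $\Theta_j:\widehat\C\to\widehat\C_j$ be a David homeomorphism onto a new copy of the sphere, with the Beltrami coefficient of $\psi_j$ in $\D$ and coefficient $0$ elsewhere. The maps
$$
\phi_j:=\Theta_j\circ\psi_j^{-1},\qquad \chi_j(z):=\Theta_j(1/z)
$$
are embeddings of $\overline\D$ that are conformal in $\D$. Their images are the closures of the two complementary components of the Jordan curve $\Lambda_j:=\Theta_j(\bS)$. Let $K_j:=\chi_j(\overline\D)$, and let $\Omega_j$ be the Jordan domain $\widehat\C_j-\phi_j(\Delta_j)$. On $\overline\Omega:=\bigsqcup_j\overline{\Omega}_j$, define
$$
S:=\begin{cases}
\chi_{j'}\circ\beta_j\circ\chi_j^{-1}&\text{on }K_j,\\
\phi_{j'}\circ\tau_j\circ\phi_j^{-1}&\text{on }\phi_j(\overline\D-\Int\Delta_j).
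\end{cases}
$$
By Lemma~\ref{conj_lem}, $S$ is continuous. It is locally injective at each point of $\Lambda_j\cap\Omega_j$, so removability shows that it is holomorphic in $\Omega_j$. By Lemma~\ref{tau_lem}, it is an orientation-reversing involution of $\partial\Omega$.

\subsection{Algebraic description}

Let $X$ be the surface obtained from two copies of $\overline\Omega$ by gluing their boundaries via $S$. Write $\iota:\overline\Omega\to X$ for the first copy and $\eta$ for the involution exchanging the copies, so that $\eta\circ\iota=\iota\circ S$ on $\partial\Omega$. The components
$$
X_j:=\iota(\overline\Omega_j)\cup\eta\iota(\overline\Omega_{j'}),\qquad j\in V,
$$
are topological spheres. Define a continuous map $R$, sending $X_j$ to $\widehat\C_j$, by
$$
R\circ\iota=\mathrm{id},\qquad R\circ\eta\circ\iota=S .
$$

\begin{prop}\label{weld_prop}
The surface $X$ has a complex structure in which $\iota$ is conformal on $\Omega$, the involution $\eta$ is conformal, and $R\vert_{X_j}$ is a rational map of degree $mn_j$.
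\end{prop}

\begin{proof}
Away from the finitely many points coming from vertices, we are gluing along analytic arcs by a map that extends conformally across them. This gives a complex structure in which $\eta$ and $R$ are holomorphic. The map $R$ has finite fibers and finitely many critical points there.

So each remaining point $v$ has a punctured neighborhood that $R$ maps onto a punctured disk as an unbranched covering of finite degree. This neighborhood is conformally a punctured disk, and the complex structure extends over $v$. Finally, a generic point of $K_j$ has $1+d_{j'}=mn_j$ preimages under $R$.
\end{proof}

\subsection{Lifting to an algebraic correspondence}

Let $\fC_0:=\Cov_0^R\circ\eta$, which maps $X_j$ to $X_{j'}$. With one polygon, put $\fC:=\fC_0$. With two polygons, put $P:=R\vert_{X_1}$, $Q:=R\circ\eta\vert_{X_1}$, and
$$
\fC:=\fC_0^2\vert_{X_1}=\Cov_0^P\circ\Cov_0^Q .
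$$

\begin{proof}[Proof of the Main Theorem]
Lemma~\ref{seam_lem} and Theorem~\ref{obstruction_thm} show that the condition $\Sigma\in\cA$ is necessary. For $\Sigma\in\cA$, we verify Definition~\ref{mating_def} for $\fC$ on the sphere $X_1$. The degrees are those of Lemma~\ref{tau_lem} and Proposition~\ref{weld_prop}.

The set $\widetilde\cT:=R^{-1}(\bigsqcup_j\phi_j(\D))$ is invariant under $\eta$ and $\Cov_0^R$. So $\cT:=\widetilde\cT\cap X_1$ and $\cK:=X_1-\cT$ are completely invariant under $\fC$.
\smallskip

\noindent\textbf{Blaschke product dynamics.}
The set $\cK$ is the union of the closed Jordan disks $\cK_1:=\iota(K_1)$ and $\cK_2:=\eta\iota(K_{1'})$, which meet in $m$ points. For $z\in\Int K_j$, the points $\eta\iota(z)$ and $\iota(Sz)$ are distinct and have the same image under $R$. By continuity, $\iota(z)\mapsto\iota(Sz)$ is a branch of $\fC_0$ on all of $\iota(K_j)$. Hence $\fC$ has a branch on $\cK_1$ that is conformally conjugate to $B_1$. Since $\fC_0^{-1}=\eta\circ\fC_0\circ\eta$, the inverse $\fC^{-1}$ has a branch on $\cK_2$ that is conformally conjugate to $B_{1'}$.

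For any $x\in X$, one of the points $R(x),R(\eta x)$ is the image of the other under $S$. So $R$ sends each grand orbit of $\fC_0$ into a grand orbit of $S$. The grand orbits of $S$ meet $K_j$ in the grand orbits of $\chi_j\circ B_j\circ\chi_j^{-1}$. This proves \ref{M2} for $\fC$ and for $\fC^{-1}$.
\smallskip

\noindent\textbf{Group dynamics.}
For a side $e$ of $\Pi_j$, define $\Phi_e:\D\to X_j$ by
$$
\Phi_e:=\begin{cases}
\iota\circ\phi_j\circ\theta_j&\text{on }\D\cap\sH_e,\\
\eta\circ\iota\circ\phi_{j'}\circ\theta_{j'}\circ g_e&\text{on }\D-\sH_e .
\end{cases}
$$
The two formulas match along $e$, and $\Phi_e$ is a conformal isomorphism onto a component of $\widetilde\cT$. Every component arises in this way, and two sides give the same component exactly when they lie in one $C_j$-orbit. Using $g_{\bar e}g_e\in C_j$, we find that
\begin{equation}\label{flag_eqn}
\Phi_{ce}\circ c=\Phi_e\ \ (c\in C_j),\qquad R\circ\Phi_e=\phi_j\circ\theta_j,\qquad \eta\circ\Phi_e=\Phi_{\bar e}\circ g_e .
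\end{equation}

A \emph{flag} is a pair consisting of a tile and one of its sides. The group $\Gamma$ acts freely on the set $\mathcal F$ of flags. By the first identity in \eqref{flag_eqn}, the formula $[(\Pi_j,e),z]\mapsto\Phi_e(z)$ identifies $(\mathcal F\times\D)/\Gamma$ with $\widetilde\cT$. The other two identities describe the dynamics in these coordinates. The branches of $\Cov_0^R$ change the side and keep the tile. The involution $\eta$ changes the tile and keeps the side. Neither changes $z$.

We claim that $\fC$ and $\fC^{-1}$ connect any two flags whose tiles are translates of $\Pi_1$. Recall that every tile has at least three sides. With one polygon, any two flags of the same tile have a common preimage under $\fC$. So they are connected, and it follows that each flag is also connected to its image under $\eta$.

With two polygons, the flags in question correspond bijectively to the edges of the tiling. Two edges of a translate of $\Pi_1$ have a common preimage under $\fC$. Two edges of a translate of $\Pi_2$ have a common image. In both cases the claim follows, because any two tiles are joined by a chain of adjacent tiles.

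Hence any two of the $m$ components of $\cT$ are related by a composition of branches. A composition that preserves $\Phi_e(\D)$ replaces the flag $(\Pi_1,e)$ by $g^{-1}(\Pi_1,e)$ for some $g\in\Gamma$, and so equals $\Phi_e\circ g\circ\Phi_e^{-1}$. By the claim, every $g$ occurs. This proves \ref{M1}.
\end{proof}

\section{Conformal matings for all cocompact lattices}\label{cocompact_sec}

In this section $\Gamma$ is cocompact, and distances on $\bS$ are Euclidean. If $y\in\bS$ is fixed by a hyperbolic element of $\Gamma$, let $y^*$ be the other endpoint of its axis, and put $\sep(y):=|y-y^*|$. The lifts of a closed geodesic are locally finite. So for each $\delta>0$, only finitely many points in the orbit of $y$ have $\sep\geq\delta$.

Fix such a point $\xi$, and let $u$ be the generator of its stabilizer that is repelling at $\xi$. Put $O:=\Gamma\xi$ and $O(\delta):=\{y\in O:\sep(y)\geq\delta\}$. Choose a closed arc $J=[s_-,s_+]$, with endpoints in $O$ and $\xi$ in its interior, on which $|u'|>1$. We will construct a covering that equals $u$ on $J$ and eventually maps every point of $O$ to $\xi$. These two properties will force weak orbit equivalence.

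\subsection{Finitely many standard maps}

We start from Sullivan's conformal elevator. There is $c\in(0,1)$ such that for each $x\in\bS$ and $0<r<1$, some $\gamma=\gamma_{x,r}\in\Gamma$ satisfies
\begin{equation}\label{elevator_eqn}
c\min\Big(\frac{|y-y'|}{r},1\Big)\leq|\gamma y-\gamma y'|\leq\frac1c\min\Big(\frac{|y-y'|}{r},1\Big)
\end{equation}
for all $y,y'\in\bS$ with $|y-x|\leq r$. Indeed, a direct computation gives this for $z\mapsto(z-a)/(1-\bar az)$ with $a=(1-r)x$. By cocompactness, this map differs from an element of $\Gamma$ by postcomposition with an automorphism from a fixed compact set.

Choose $\delta_1$ so that $O(\delta_1)$ meets every arc of diameter at least $c$. By \eqref{elevator_eqn}, the arc $\{|y-x|\leq r\}$ then meets $O(c\delta_1r)$. So there is $c_1\in(0,1)$ such that, for all small $r$, the set $O(c_1r)$ contains $s_\pm$ and cuts $\bS$ into arcs of diameter less than $r$.

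For each such arc $L$, put $\gamma_L:=\gamma_{x,r}$, where $x$ is an endpoint of $L$. By \eqref{elevator_eqn}, the endpoints of $\gamma_L(L)$ lie in $O(cc_1)$. Thus $\gamma_L(L)$ belongs to a finite family $\mathcal M$ of arcs that does not depend on $r$.

\begin{lem}\label{standard_lem}
Let $M=[a,b]$ be an arc with endpoints in $O$, and let $a',b'\in O$. There are two continuous, locally increasing maps $M\to\bS$, each given piecewise by finitely many elements of $\Gamma$, that send $a$ to $a'$ and $b$ to $b'$ and have no interior break-point in common. Their interior break-points are fixed points of hyperbolic elements.
\end{lem}

\begin{proof}
Choose distinct $g_1,g_2\in\Gamma$ with $g_1a=a'$ and $g_2b=b'$. Choose $x\in\Int M$ with $g_1x\neq g_2x$. Pairs of fixed points of hyperbolic elements are dense in $\bS\times\bS$. So there is a hyperbolic $w\in\Gamma$ whose repelling fixed point $x_0$ is as close to $x$ as we like, and whose attracting fixed point misses a closed arc $E$ containing the counterclockwise arc $[g_1x_0,g_2x_0]$ in its interior.

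On $E$, the maps $w^{-n}$ converge uniformly to $x_0$. So for large $n$, the map $g_iw^{-n}$ has a fixed point $y_i$ near $g_ix_0$. The points $b_i:=w^{-n}y_i$ are close to $x_0$, the point $b_1$ precedes $b_2$, and $w^nb_i=g_ib_i$. Use $g_1$ on $[a,b_1]$, $w^n$ on $[b_1,b_2]$, and $g_2$ on $[b_2,b]$. For large $n$, the element $g_i^{-1}w^n$ is non-trivial; it fixes $b_i$, so it is hyperbolic. A different choice of $x$ gives the second map.
\end{proof}

Fix such a pair of maps for each $M\in\mathcal M$, each $a'\in\{\xi,us_+\}$ and each $b'\in\{\xi,us_-\}$. We call these finitely many maps \emph{standard}.

\subsection{The covering}

For small $r$, define $A:=u$ on $J$. On each arc $L$ of the above partition outside $J$, define $A:=\varphi_L\circ\gamma_L$, where $\varphi_L$ is a standard map on $\gamma_L(L)$. We choose its end values so that $A(s_\pm)=us_\pm$ and all other endpoints of the arcs $L$ go to $\xi$. Then $A$ is a continuous, piecewise M\"obius covering. Two choices remain for each $\varphi_L$.

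The pieces of the standard maps form a fixed finite set, and $|u'|>1$ on $J$. So \eqref{elevator_eqn} gives $\kappa>1$ and $\delta_0>0$, independent of small $r$ and of the remaining choices, such that
\begin{equation}\label{expand_eqn}
|gy-gy'|\geq\min(\kappa|y-y'|,\delta_0)
\end{equation}
whenever $g$ is a piece of $A$ at $y$ and $y'\in\bS$. In particular, $A$ is uniformly expanding, and hence conjugate to $z^d$ for some $d\geq2$.

\begin{prop}\label{covering_prop}
For small $r$ and suitable choices of the maps $\varphi_L$, every point of $O$ is eventually mapped to $\xi$, and every break-point of $A$ is strictly preperiodic.
\end{prop}

\begin{proof}
Taking $y'=y^*$ in \eqref{expand_eqn} gives $\sep(Ay)\geq\min(\kappa\sep(y),\delta_0)$ for every hyperbolic fixed point $y$. So the forward orbit of $y$ eventually stays in the finite set of points of $\Gamma y$ with $\sep\geq\delta_0$. In particular, $y$ is preperiodic, and it can be periodic only if $\sep(y)\geq\delta_0$.

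Take $r$ with $c_1r<\delta_0$. Then all points of $O(\delta_0)-J$ are mapped to $\xi$, and all points of $J-\{\xi\}$ eventually leave $J$. This proves the first assertion. It also shows that the endpoints of the arcs $L$, which lie in $O-\{\xi\}$, are strictly preperiodic.

Let $Z$ be the set of points with $\sep\geq\delta_0$ in the $\Gamma$-orbits of the interior break-points of the standard maps. It is finite and does not depend on $r$. For small $r$, each $L$ contains at most one point of $Z$. By Lemma~\ref{standard_lem}, we can choose $\varphi_L$ so that this point is not an interior break-point of $\varphi_L\circ\gamma_L$. The interior break-points then have $\sep<\delta_0$, and are not periodic.
\end{proof}

\begin{prop}\label{oe_prop}
The map $A$ is weakly orbit equivalent to $\Gamma$.
\end{prop}

\begin{proof}
Clearly $\GO_A(x)\subset\Gamma x$ for all $x$. For the converse, fix $x\in\bS$ and $g\in\Gamma$. Write $A^n(x)=g_nx$ and $A^m(gx)=g'_mgx$, where $g_n$ and $g'_m$ are the products of the pieces used along the two orbits. Let $\lambda$ be a geodesic ending at $x$.

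By \eqref{expand_eqn}, for large $n$ the endpoints of $g_n\lambda$ are at least $\delta_0$ apart. So $o_n:=g_n^{-1}(0)$ lies within a hyperbolic distance $D_1=D_1(\delta_0)$ of $\lambda$. Since $|g_n'(x)|\geq\kappa^n$, the points $o_n$ tend to $x$. Consecutive points $o_n$ are within a distance $D_2$ that depends only on $A$. The same statements hold for $o'_m:=(g'_mg)^{-1}(0)$.

Hence every $o_n$ with $n$ large is within $2D_1+D_2$ of some $o'_m$. It follows that there is a finite set $\mathcal G\subset\Gamma$, independent of $x$ and $g$, such that for every large $n$,
\begin{equation}\label{close_eqn}
A^m(gx)=sA^n(x)\quad\text{for some }m\geq0\text{ and }s\in\mathcal G .
\end{equation}

For $s\in\mathcal G$, Proposition~\ref{covering_prop} gives $l$ with $A^l(s\xi)=\xi$. On a one-sided neighborhood of $\xi$, the map $A^l\circ s$ is an element of $\Gamma$ fixing $\xi$, and hence a power of $u$. As $A=u$ near $\xi$, we get $sy\in\GO_A(y)$ for all $y$ just to the right of $\xi$. So there is an open arc $E$ such that $sy\in\GO_A(y)$ for all $y\in E$ and $s\in\mathcal G$.

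By \eqref{close_eqn}, $\GO_A(x)=\Gamma x$ whenever the orbit of $x$ visits $E$ infinitely often. Almost every $x$ has this property. Indeed, $A$ is uniformly expanding, and it is Markov by Proposition~\ref{covering_prop}. By bounded distortion, a definite proportion of every cylinder of level $n$ enters $E$ within a bounded time after $n$.
\end{proof}

\subsection{Mating with polynomials}

\begin{proof}[Proof of Theorem~\ref{cocompact_thm}]
The forward orbits of the break-points, together with $A^{-n}(\xi)$ for a large $n$, define a Markov partition into short arcs $I_i$. Let $g_i\in\Gamma$ be the piece of $A$ on $I_i$. By Proposition~\ref{covering_prop}, $A$ is M\"obius near every periodic point. So Theorem~\ref{extension_thm} applies, with round disks as the sets $U_i$. We obtain a quasiconformal homeomorphism $\Psi$ of $\D$ whose boundary values conjugate $z^d$ to $A$. Together with Proposition~\ref{oe_prop}, this proves the first assertion.

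The second follows by a standard surgery (cf. \cite{DH85,LMM26b}). We define $\cD_A$ using the arcs $I_i$, and first claim that
\begin{equation}\label{displacement_eqn}
\text{the hyperbolic distance from $\Psi^{-1}A\Psi(\zeta)$ to $\zeta^d$ is bounded on $\Psi^{-1}(\cD_A)$.}
\end{equation}
Near the short closed arc $\Psi^{-1}(I_i)$, the map $z^d$ agrees with a quasiconformal homeomorphism of $\D$. This homeomorphism and $\Psi^{-1}g_i\Psi$ are quasi-isometries with the same boundary values on that arc. So they are a bounded distance apart at the centers of all ideal triangles with vertices in the arc. Every point of the $\Psi$-preimage of the half-plane over $I_i$ lies within a bounded distance of such a center. This proves \eqref{displacement_eqn} outside a compact subset of $\D$, which suffices.

Let $f$ be a polynomial of degree $d$ with connected Julia set. Let $b:\widehat\C-K(f)\to\D$ conjugate $f$ conformally to $z^d$, and put $G:=\Psi\circ b$. Define
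$$
\widetilde F:=f\ \text{ on }K(f),\qquad \widetilde F:=G^{-1}\circ A\circ G\ \text{ on }G^{-1}(\cD_A).
$$
Hyperbolic balls of bounded radius in $\widehat\C-K(f)$ shrink as they approach $K(f)$. So \eqref{displacement_eqn} shows that $\widetilde F$ is continuous.

The complement of the domain of $\widetilde F$ is the $G$-preimage of an ideal polygon. Its ends stay within a bounded hyperbolic distance of finitely many rational external rays, and these rays land. Hence all points of $K(f)$, other than these landing points, are interior to the domain.

Near such an interior point, $\widetilde F-f$ is continuous and vanishes on $K(f)$. Off $K(f)$ its derivatives are square integrable, since $\widetilde F$ is bounded there and is a quasiconformal embedding on each of finitely many open sets. By the usual truncation argument, $\widetilde F-f$ lies in $W^{1,2}_{\mathrm{loc}}$, and its derivatives vanish almost everywhere on $K(f)$.

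Thus $\widetilde F$ is quasiregular in the interior of its domain. It preserves the Beltrami coefficient that equals that of $G$ off $K(f)$ and vanishes on $K(f)$. Let $\Theta$ be a quasiconformal homeomorphism of $\widehat\C$ with this coefficient. Then
$$
K:=\Theta(K(f)),\qquad \phi:=\Theta\circ G^{-1},\qquad F:=\Theta\circ\widetilde F\circ\Theta^{-1}
$$
form a conformal mating of $A$ and $f$.
\end{proof}

\begin{remark}
1) It follows that every hyperbolic triangle group can be conformally mated with polynomials, and that it has an algebraic mating with a Blaschke product exactly when it has a cusp.

2) The classification is complete for Blaschke products, but not for all polynomials. For punctured genus zero orbifolds outside $\cA$, Corollary~\ref{conf_obstruction_cor} says nothing about non-hyperbolic polynomials, or about matings in which a break-point lands at a cut point. We also do not know whether the last condition in \ref{M2} can be dropped.

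3) As for the cocompact lattices treated in \cite{LMM26b}, the orbit equivalence in Theorem~\ref{cocompact_thm} is only asserted almost everywhere.
\end{remark}

\end{document}
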